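\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\title[A short proof of positive recurrence]{A short proof of positive recurrence for\\ weakly reversible stochastic mass-action systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

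\begin{abstract}
We give a short proof of two recent results: a weakly reversible stochastic mass-action system is positive recurrent on every communicating class, and its stationary distributions have factorial tails. Both follow from the bound $G(x)\le C_\theta\,(|x|!)^{-\theta}$, for every $\theta<1$, on the occupation measure $G$ of an excursion, where $|x|$ is the total number of molecules. If this bound failed, a suitable exponential tilt of the truncated occupation measures would concentrate on states whose logarithmic coordinates match the direction of the tilt. The tilted masses of orthants would then define a test function that violates the balance inequality of an excursion. The argument constructs no Lyapunov function and needs no analysis of the reaction sequences along which the chain descends.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

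A stochastic reaction network is a continuous-time Markov chain on $\N^d$ that counts the molecules of $d$ species, each jump being the firing of one of finitely many reactions \cite{AK15}. Rate constants are seldom known, so one looks for conditions on the reaction graph that make the chain stable whatever their values. The classical result of this kind is that of Anderson, Craciun and Kurtz \cite{ACK10}: a product of Poisson laws is stationary if the network has deficiency zero and is \emph{weakly reversible}, meaning that each edge of the reaction graph belongs to a directed cycle. Anderson and Kim \cite{AK18} proposed that positive recurrence needs only the second hypothesis.

\begin{conjecture}[Anderson--Kim]\label{conj:AK}
For all positive rate constants, the mass-action chain of a weakly reversible network has only positive recurrent classes.
\end{conjecture}

Stability of the deterministic model does not by itself imply recurrence of the chain \cite{ACKN20}, because a reaction that would lower a large count can be blocked by the absence of another species. The conjecture was verified for complex-balanced systems \cite{ACK10,ACKK18}, for certain binary networks with one linkage class \cite{ACK20}, for one-dimensional stoichiometric subspaces \cite{WX20}, and for two species \cite{AACLM}.

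Two proofs of the general case appeared in November 2026. Cappelletti and Cuniberti \cite{CC} allow the rate constants to depend on the state within fixed positive bounds. Peng, Deng, Zou and Li \cite{PDZL} obtain a tail estimate as well as recurrence. Both papers build a Lyapunov function, in three comparable steps. For each weighting of the species, they define the level of a state by a minimax problem over reaction paths. They then control the competition between the reactions that prepare a drop in level and those that undo the preparation, by a cost function in \cite{CC} and by layered Poisson sampling in \cite{PDZL}. Finally they glue the different weightings together by adapting an affine approximation lemma from the deterministic theory \cite{OAIa,OAIb}.

The proof given here needs neither the minimax problem nor the competition estimate, and it replaces the gluing by the choice of a single weighting. It yields the main theorem of \cite{PDZL} in full. Write $x!=\prod_ix_i!$, $m(x)=\max_ix_i$ and $|x|=\sum_ix_i$.

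\begin{theorem}[{\cite[Theorem 1.2]{PDZL}}]\label{thm:main}
For a finite weakly reversible network with arbitrary positive rate constants, the chain on $\N^d$ with rates \eqref{eq:rates} has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item All communicating classes are closed.
\item The minimal chain does not explode from any state, and the mean return time of each non-absorbing state is finite. Thus each class is positive recurrent, the stationary distribution of an absorbing state being a point mass.
\item If $\Gamma$ is an infinite class and $\pi$ is its unique stationary distribution, then for each $\delta>0$ there is $C_\delta<\infty$ such that
\begin{equation}\label{eq:main-tail}
x!\,\pi(x)\le C_\delta\exp\big(\delta\,m(x)\log(2+m(x))\big)\qquad(x\in\Gamma).
\end{equation}
\end{enumerate}
\end{theorem}

\subsection*{Strategy of the proof}
Let $G(x)$ be the mean time spent at $x$ during an excursion from a root. Everything follows once $G(x)(|x|!)^\theta$ is shown to be bounded for each $\theta<1$. Suppose it is not. Maximising the same expression for the excursion truncated after $n$ jumps, with occupation measure $G_n$, gives a state of size $R=R_n\to\infty$. We reach a contradiction at this scale in two stages.

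\emph{A matching direction.} We find a nonzero $a\in[0,1]^d$ such that the tilted measure $\nu(x)\propto G_n(x)R^{\theta a\cdot x}$ lives on states with $x_i+1=R^{a_i+o(1)}$. We start from $a=(1,\dots,1)$ and lower the entries of the species that turn out to be too scarce. This has to be done at most $d-1$ times. Under $\nu$, each enabled reaction then has a rate that is essentially a fixed power of $R$.

\emph{Levels read from the measure.} We define $\psi(y)$ by writing the $\nu$-mass of the orthant $\{x\ge y\}$ as $R^{(1-\theta)\psi(y)+o(1)}$, and put $\ell(y)=a\cdot y+\psi(y)$. We test $G_n$ against $R^{\theta\ell}$. Since $\psi$ is automatically monotone, Dickson's lemma bounds the contribution of all jumps that raise $\ell$ in terms of one such jump. The return path of that jump contains a jump that lowers $\ell$, and its translates contribute more, by a positive power of $R$. This is impossible, since over an excursion a nonnegative function cannot lose more than it gains, apart from its initial value.

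Several ideas are borrowed. From \cite{PDZL} we take the plan of bounding the occupation of an excursion, and the weight $R^{\theta\ell}$ with its margin $1-\theta$. Levels of the form ``linear function plus monotone correction'', their comparison with the weighted count of the molecules that a reaction leaves unused, and the use of Dickson's lemma appear in both \cite{CC} and \cite{PDZL}. Our choice of direction is a dual counterpart of the affine approximation lemma of \cite{OAIa}, which also matches slopes with exponents by treating the species in order of abundance. Comparing rates along a hypothetical bad sequence goes back to Anderson's tiers \cite{And11}, and taking a power of the unknown as a test function is in the spirit of Moser's energy estimates \cite{Mos60}. No result of these papers is used. We rely only on Dickson's lemma, limits along an ultrafilter, and textbook facts about Markov chains.

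\subsection*{Organisation}
Section~\ref{sec:model} introduces the occupation measures and states the bound to be proved. Section~\ref{sec:orders} sets up the contradiction. The direction is chosen in Section~\ref{sec:direction}, and the contradiction is reached in Section~\ref{sec:levels}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:pr}, and Section~\ref{sec:remarks} comments on the scope of the argument.

\section{The model}\label{sec:model}

Let $\N=\{0,1,\dots\}$, and order $\N^d$ coordinatewise. We use \emph{Dickson's lemma} \cite{Dic13} in the following form: a subset of $\N^d$ has finitely many minimal elements, and each of its points lies above one of them.

The network is a finite set of reactions $r$, each with a source $s_r\in\N^d$ and a target $t_r\in\N^d$, where $\Delta_r=t_r-s_r\ne0$. The arrows $s_r\to t_r$ form the reaction graph. We assume weak reversibility: for each $r$, this graph contains a directed path from $t_r$ to $s_r$. Reaction $r$ is \emph{enabled} at $x$ if $x\ge s_r$, and it then moves the chain to $x+\Delta_r$ at rate
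\begin{equation}\label{eq:rates}
q_r(x)=\kappa_r\,\frac{x!}{(x-s_r)!},\qquad\kappa_r>0.
\end{equation}
Otherwise $q_r(x)=0$. The total rate $q(x)=\sum_rq_r(x)$ is bounded by a polynomial in $|x|$. Each factor $x_i-j$ of the quotient in \eqref{eq:rates} lies between $(x_i+1)/(|s_r|+1)$ and $x_i+1$. Hence there are constants $c,C>0$ with
\begin{equation}\label{eq:compare}
c\prod_i(x_i+1)^{(s_r)_i}\le q_r(x)\le C\prod_i(x_i+1)^{(s_r)_i}\qquad(x\ge s_r).
\end{equation}

An \emph{edge} is a pair $(x,r)$ with $r$ enabled at $x$. It leads from $x$ to $x+\Delta_r$, which we denote by $x'$ when $r$ is understood. Its \emph{remainder} is $x-s_r\in\N^d$. The next observation is standard; see \cite{PCK14}.

\begin{lemma}\label{lem:closed}
If an edge from $x$ to $x'$ has remainder $z$, there is a path from $x'$ to $x$ all of whose edges have remainder $z$. In particular, communicating classes are closed.
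\end{lemma}

\begin{proof}
If the edge is $(x,r)$, add $z$ to each vertex of a directed path from $t_r$ to $s_r$ in the reaction graph.
\end{proof}

A class with one element is therefore an absorbing state. Fix a class $\Gamma$ with at least two elements, so that $q>0$ on $\Gamma$, and fix a root $o\in\Gamma$. From now on all states and edges lie in $\Gamma$. Let $(X_k)$ be the jump chain started at $o$, and let $J=\inf\{k\ge1:X_k=o\}\le\infty$. For $n\ge1$ put
\[
G_n(x)=\frac1{q(x)}\,\E\sum_{0\le k<J\wedge n}\one_{\{X_k=x\}},\qquad
G(x)=\frac1{q(x)}\,\E\sum_{0\le k<J}\one_{\{X_k=x\}}.
\]
The support $S_n$ of $G_n$ is finite, $G_n\uparrow G$ pointwise, and $G_n(o)=G(o)=1/q(o)$. Moreover $G(x)<\infty$ for every $x\ne o$. Indeed, a shortest path from $x$ to $o$ does not revisit $x$, and after each visit to $x$ the chain follows this path with the same positive probability. So the number of visits before $J$ has a geometric tail.

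\begin{lemma}[Balance inequality]\label{lem:balance}
For every $n\ge1$ and every $\Phi:\Gamma\to[0,\infty)$,
\begin{equation}\label{eq:balance}
\sum_{(x,r)}G_n(x)\,q_r(x)\big(\Phi(x)-\Phi(x')\big)\le\Phi(o),
\end{equation}
where the sum runs over all edges.
\end{lemma}

\begin{proof}
Only finitely many terms are nonzero. By the Markov property the sum equals
\[
\E\sum_{0\le k<J\wedge n}\big(\Phi(X_k)-\Phi(X_{k+1})\big)=\Phi(o)-\E\,\Phi(X_{J\wedge n}).\qedhere
\]
\end{proof}

The next three sections prove the following estimate, with no further use of probability.

\begin{proposition}\label{prop:factorial}
For every $\theta\in(0,1)$ we have $\sup_{x\in\Gamma}G(x)\,(|x|!)^\theta<\infty$.
\end{proposition}

\section{Scales, orders and deficits}\label{sec:orders}

Fix $\theta\in(0,1)$, and assume until the end of Section~\ref{sec:levels} that the supremum in Proposition~\ref{prop:factorial} is infinite.

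\subsection{The scale}
Let $\xi_n\in S_n$ maximise $G_n(x)(|x|!)^\theta$, and put $R_n=|\xi_n|$. The maxima tend to infinity because $G_n\uparrow G$. Since $G$ is finite at each state, this forces $R_n\to\infty$. We discard the finitely many $n$ with $R_n\le4$, and we write $R$ for $R_n$. By the choice of $\xi_n$,
\begin{equation}\label{eq:envelope}
\frac{G_n(x)}{G_n(\xi_n)}\le\Big(\frac{R!}{|x|!}\Big)^\theta\qquad(x\in\Gamma).
\end{equation}

\subsection{Orders}
To avoid repeated extraction of subsequences, fix a nonprincipal ultrafilter $\cU$ on the set of indices $n$. A statement holds for \emph{almost all} $n$ if it holds on a set belonging to $\cU$. Every sequence in $[-\infty,\infty]$ has a limit along $\cU$, which is the ordinary limit when that exists. For a sequence $u=(u_n)$ in $[0,\infty)$ define
\[
\ord u=\lim_{\cU}\frac{\log u_n}{\log R_n}\in[-\infty,\infty],\qquad [u]=\ord(1+u)=\max(0,\ord u),
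\]
with $\log0=-\infty$. If $u_n\le v_n$ for almost all $n$, then $\ord u\le\ord v$. For constants $c>0$ and $b\in\R$,
\[
\ord(u+v)=\max(\ord u,\ord v),\qquad\ord(cR^bu)=b+\ord u.
\]
In particular $[u+v]=\max([u],[v])$ and $[cu]=[u]$. The index $n$ will usually be suppressed.

\subsection{Deficits}
For a vector $a\in\R^d$, independent of $n$, define
\[
Z_a=\max_{x\in S_n}G_n(x)R^{\theta a\cdot x},\qquad\nu_a(x)=\frac{G_n(x)R^{\theta a\cdot x}}{Z_a}.
\]
The \emph{deficit} of $x\in S_n$ is $D_a(x)=-\theta^{-1}\log_R\nu_a(x)$. Its minimum over $S_n$ is $0$. For two vectors $a$ and $b$, the functions $D_b(x)$ and $D_a(x)+(a-b)\cdot x$ differ by a quantity independent of $x$.

Bold letters denote \emph{sequences of states} $\bx=(x^{(n)})$ with $x^{(n)}\in S_n$. Thus $\bx_i$, $|\bx|$ and $D_a(\bx)$ are sequences of nonnegative numbers. For $V\subset\{1,\dots,d\}$ we write $|x|_V=\sum_{i\in V}x_i$.

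\section{A matching direction}\label{sec:direction}

\subsection{Choice of the direction}

\begin{lemma}\label{lem:direction}
There is $a\in[0,1]^d$ with $\max_ia_i=1$ such that every sequence of states with $[D_a(\bx)]=0$ satisfies $[\bx_i]=a_i$ for all $i$.
\end{lemma}

\begin{proof}
Given $a\in[0,1]^d$ with $\max_ia_i=1$, put $\tau=\min_ia_i$ and $W=\{i:a_i=\tau\}$. Call $\bx$ \emph{near-optimal for $a$} if $[D_a(\bx)]<\tau$ or $[D_a(\bx)]=0$. Such sequences exist because $\min D_a=0$. Call $a$ \emph{admissible} if every near-optimal $\bx$ satisfies
\[
[\bx_i]=a_i\quad(i\notin W),\qquad\max_{i\in W}\,[\bx_i]=\tau.
\]

\emph{Step 1: the vector $\one=(1,\dots,1)$ is admissible.} Let $x\in S_n$ and $k=|x|$. Since $Z_{\one}\ge G_n(\xi_n)R^{\theta R}$, inequality \eqref{eq:envelope} gives
\[
D_{\one}(x)\ge\log_R\frac{k!\,R^R}{R!\,R^k}.
\]
The quotient equals $\prod_{k<j\le R}(R/j)$ if $k\le R$, and $\prod_{R<j\le k}(j/R)$ if $k\ge R$. All the factors are at least $1$. If $k\le R/4$ or $k\ge3R$, at least $R/4-1$ of them are at least $2$. In that case $D_{\one}(x)\ge(R/4-1)\log_R2$, and the right-hand side has order $1$. So $[D_{\one}(\bx)]<1$ implies $R/4<|\bx|<3R$ for almost all $n$, and hence $\max_i[\bx_i]=1$.

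\emph{Step 2: lowering the entries of scarce species.} Take an admissible $a$ for which $W$ has the fewest elements. Among the sequences that are near-optimal for $a$, take one, $\by$, for which
\[
V=\{i\in W:[\by_i]<\tau\}
\]
has the most elements. If $V$ is empty, then $a$ has the required property. Suppose that $V$ is nonempty. Then $\tau>0$, and $V\ne W$ by admissibility. We shall find an admissible vector whose smallest entries are those indexed by $V$, contradicting the choice of $a$.

For real $t<\tau$, let $a(t)$ be obtained from $a$ by replacing the entries indexed by $V$ with $t$. Then
\[
D_{a(t)}=E_t-\min_{S_n}E_t,\qquad\text{where }E_t(x)=D_a(x)+(\tau-t)|x|_V.
\]
Put $\beta=\max\big([D_a(\by)],[\,|\by|_V]\big)$, so that $\beta<\tau$. Every $\bx$ satisfies $E_t(\bx)\le D_{a(t)}(\bx)+E_t(\by)$, and therefore
\begin{equation}\label{eq:inherit}
\max\big([D_a(\bx)],[\,|\bx|_V]\big)\le\max\big([D_{a(t)}(\bx)],\beta\big).
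\end{equation}
Choose a sequence $\bx^t$ of minimisers of $E_t$, and put $\lambda(t)=[\,|\bx^t|_V]$. By \eqref{eq:inherit}, $0\le\lambda(t)\le\beta$. For all $s,t<\tau$ and all $\bx$,
\begin{equation}\label{eq:monotone}
D_{a(s)}(\bx)\ge E_s(\bx)-E_s(\bx^t)\ge(t-s)\big(|\bx|_V-|\bx^t|_V\big),
\end{equation}
because $E_s(x)=E_t(x)+(t-s)|x|_V$. Taking $\bx=\bx^s$ shows that $\lambda$ is nondecreasing. As in Tarski's fixed point argument \cite{Tar55}, define
\[
\sigma=\inf\{t<\tau:\lambda(t)<t\}\in[0,\beta].
\]
We have $\lambda(t)\ge t$ for $t<\sigma$, so $\lambda(\sigma)\ge\sigma$ by monotonicity. The infimum is thus not attained, and $\lambda(t)<t$ for some $t>\sigma$ arbitrarily close to $\sigma$.

\emph{Step 3: the vector $a(\sigma)$ is admissible.} Its smallest entry is $\sigma$, taken exactly on $V$. Its largest entry is still $1$, because $V$ is a proper subset of $W$. Let $\bx$ be near-optimal for $a(\sigma)$, and put $\gamma=[D_{a(\sigma)}(\bx)]$. Thus $\gamma\le\sigma$, and $\gamma<\sigma$ unless $\sigma=0$. Taking orders in \eqref{eq:monotone} with $s=\sigma$ gives
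\[
[\,|\bx|_V]\le\max(\lambda(t),\gamma)\quad(\sigma<t<\tau),\qquad
t\le\lambda(t)\le\max\big([\,|\bx|_V],\gamma\big)\quad(t<\sigma).
\]
In the first inequality, let $t\downarrow\sigma$ through values with $\lambda(t)<t$ to get $[\,|\bx|_V]\le\sigma$. The reverse bound is trivial if $\sigma=0$, and otherwise follows from the second inequality as $t\uparrow\sigma$. Hence $\max_{i\in V}[\bx_i]=\sigma$.

By \eqref{eq:inherit}, $[D_a(\bx)]\le\beta<\tau$, so $\bx$ is also near-optimal for $a$. Hence $[\bx_i]=a_i$ for $i\notin W$, and $[\bx_i]\le\tau$ for $i\in W$. The set $\{i\in W:[\bx_i]<\tau\}$ contains $V$, so it equals $V$ by the choice of $\by$. Thus $[\bx_i]=\tau=a_i$ on $W\setminus V$ as well. So $a(\sigma)$ is admissible, which is the contradiction we wanted.
\end{proof}

\subsection{Concentration of the tilted measure}
Fix $a$ as in Lemma~\ref{lem:direction}. Write $\nu=\nu_a$ and $\nu(A)=\sum_{x\in A}\nu(x)$.

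\begin{lemma}\label{lem:concentration}
The order of $\nu(\Gamma)$ is finite. Moreover, let $A\subset\Gamma$ be independent of $n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $a\cdot x$ is bounded on $A$, then $\ord\nu(A)=-\infty$.
\item If $r$ is enabled at every point of $A$, then $\ord\sum_{x\in A}\nu(x)q_r(x)=\ord\nu(A)+a\cdot s_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eps>0$ let $B_\eps$ be the set, depending on $n$, of states $x$ with $|\log_R(x_i+1)-a_i|>\eps$ for some $i$. We claim that
\begin{equation}\label{eq:negligible}
\ord\sum_{x\in B_\eps}\nu(x)\big(1+q(x)\big)=-\infty.
\end{equation}
First, the maximum of $\nu$ on $B_\eps$ has order $-\infty$. Otherwise some sequence of states would lie in $B_\eps$ and have bounded deficit for almost all $n$, contrary to Lemma~\ref{lem:direction}. This settles the terms with $|x|\le R^2$, since their number and their rates are bounded by a fixed power of $R$.

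If $k=|x|>R^2$, then $R!\le e^k$ and $k!\ge(k/e)^k\ge(R^2/e)^k$. Using $Z_a\ge G_n(\xi_n)$, $a\cdot x\le k$ and \eqref{eq:envelope}, we get for large $n$
\[
\nu(x)\le\Big(\frac{R!\,R^k}{k!}\Big)^\theta\le\Big(\frac{e^2}{R}\Big)^{\theta k}\le e^{-k}.
\]
The number of states with $|x|=k$ and their rates are polynomial in $k$, so the terms with $|x|>R^2$ sum to $O(e^{-R})$. This proves \eqref{eq:negligible}.

Since $\max\nu=1$ and at most $R^{2d}$ states lie outside $B_1$, we have $0\le\ord\nu(\Gamma)\le2d$. In (a), a coordinate $x_i$ with $a_i=1$ is bounded on $A$, so $A\subset B_{1/2}$ for large $n$. In (b), removing $B_\eps$ from $A$ changes neither of the two orders, by \eqref{eq:negligible}. On $A\setminus B_\eps$, the bounds \eqref{eq:compare} give
\[
cR^{a\cdot s_r-\eps|s_r|}\le q_r(x)\le CR^{a\cdot s_r+\eps|s_r|}.
\]
Letting $\eps\to0$ proves (b).
\end{proof}

\section{Levels and the factorial bound}\label{sec:levels}

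\subsection{Levels from the masses of orthants}
For a fixed state $y\in\Gamma$ define
\begin{equation}\label{eq:level}
\psi(y)=\frac{1}{1-\theta}\,\ord\nu\big(\{x\in\Gamma:x\ge y\}\big),\qquad\ell(y)=a\cdot y+\psi(y).
\end{equation}
Both functions are independent of $n$ and take values in $[-\infty,\infty)$. The function $\psi$ is nonincreasing, since the orthant shrinks as $y$ grows. We call $\ell$ the \emph{level}. An edge from $x$ to $x'$ is \emph{rising} if $\ell(x')>\ell(x)$, and \emph{falling} if $\ell(x')<\ell(x)$.

The mass of an orthant is carried by the part on which $\psi$ has the same value as at the corner,
\[
A_y=\{x\in\Gamma:x\ge y,\ \psi(x)=\psi(y)\}.
\]

\begin{lemma}\label{lem:plateau}
If $\psi(y)>-\infty$, then $\ord\nu(A_y)=(1-\theta)\psi(y)$. Moreover, there is at least one rising edge.
\end{lemma}

\begin{proof}
By Dickson's lemma, the set $\{x\in\Gamma:\psi(x)<\psi(y)\}$ is covered by finitely many orthants whose corners belong to it. The mass of each has order strictly less than $(1-\theta)\psi(y)$, so the same is true of their union. Removing this set from the orthant above $y$ leaves $A_y$, and the first claim follows.

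The class $\Gamma$ is likewise covered by finitely many orthants with corners in $\Gamma$. As $\ord\nu(\Gamma)$ is finite, some $y$ has $\psi(y)>-\infty$. By the first claim and Lemma~\ref{lem:concentration}(a), $a\cdot x$ is unbounded on $A_y$. So some $x\in A_y$ has $\ell(x)>\ell(y)$, and any path from $y$ to $x$ contains a rising edge.
\end{proof}

\subsection{Rising and falling contributions}
For an edge $(x,r)$ put
\[
T(x,r)=\nu(x)\,q_r(x)\,R^{-\theta a\cdot x}\,\big|R^{\theta\ell(x')}-R^{\theta\ell(x)}\big|,
\]
with $R^{-\infty}=0$. Let $T_+$ be the sum of $T(x,r)$ over the rising edges, and $T_-$ the sum over the falling edges. For each $n$, apply Lemma~\ref{lem:balance} to $\Phi=R^{\theta\ell}$ and divide by $Z_a$. Since $G_n(o)=1/q(o)$, the result is
\[
T_--T_+\le q(o)\,\nu(o)\,R^{\theta\psi(o)}.
\]
The right-hand side has order $-\infty$ by Lemma~\ref{lem:concentration}(a). Therefore
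\begin{equation}\label{eq:order-balance}
\ord T_-\le\ord T_+.
\end{equation}

\begin{lemma}\label{lem:rising}
There is a rising edge, from $y$ to $y'$ with remainder $z$, such that $\ord T_+<\ell(y')-a\cdot z$.
\end{lemma}

\begin{proof}
Let $(y,r)$ be any rising edge, with remainder $z=y-s_r$. Note that $\ell(y')$ is finite. If $x\ge y$, then $x'\ge y'$, so
\[
\ell(x')-a\cdot x=a\cdot\Delta_r+\psi(x')\le\ell(y')-a\cdot y.
\]
If $(x,r)$ is also rising, this gives $T(x,r)\le\nu(x)q_r(x)R^{\theta(\ell(y')-a\cdot y)}$. By Lemma~\ref{lem:concentration}(b) and \eqref{eq:level}, the sum of $T(x,r)$ over all such $x$ has order at most
\begin{align*}
(1-\theta)\psi(y)+a\cdot s_r+\theta\big(\ell(y')-a\cdot y\big)
&=(1-\theta)\ell(y)+\theta\ell(y')-a\cdot z\\
&<\ell(y')-a\cdot z.
\end{align*}
For each $r$, apply Dickson's lemma to the set of $x$ for which $(x,r)$ is a rising edge. This bounds $T_+$ by a finite total of sums of the kind just estimated, one for each minimal element $y$ of each of these sets. There is at least one such sum, by Lemma~\ref{lem:plateau}. The edge $(y,r)$ whose sum has the largest order is as required.
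\end{proof}

\begin{lemma}\label{lem:falling}
If a falling edge starts at $w$ and has remainder $z$, then $\ord T_-\ge\ell(w)-a\cdot z$.
\end{lemma}

\begin{proof}
Let the edge be $(w,r)$, and note that $\psi(w)$ is finite. For $x\in A_w$, reaction $r$ is enabled at $x$, with $\psi(x)=\psi(w)$ and $\psi(x')\le\psi(w')$. Hence
\[
\ell(x')-\ell(x)\le\ell(w')-\ell(w)<0.
\]
So $(x,r)$ is falling. Once $n$ is so large that $R^{\theta(\ell(w')-\ell(w))}\le\frac12$, we have $T(x,r)\ge\frac12\nu(x)q_r(x)R^{\theta\psi(w)}$ for all $x\in A_w$. Summing over $A_w$ and using Lemmas~\ref{lem:concentration}(b) and~\ref{lem:plateau},
\[
\ord T_-\ge(1-\theta)\psi(w)+a\cdot s_r+\theta\psi(w)=\ell(w)-a\cdot z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factorial}]
Take the rising edge of Lemma~\ref{lem:rising}. By Lemma~\ref{lem:closed}, there is a path from $y'$ back to $y$ whose edges all have the same remainder $z$. Since $\ell(y)<\ell(y')$, this path contains a falling edge. The first one starts at a state $w$ with $\ell(w)\ge\ell(y')$. By Lemma~\ref{lem:falling},
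\[
\ord T_-\ge\ell(w)-a\cdot z\ge\ell(y')-a\cdot z>\ord T_+.
\]
This contradicts \eqref{eq:order-balance}, so the assumption made in Section~\ref{sec:orders} is false.
\end{proof}

\section{Positive recurrence and stationary tails}\label{sec:pr}

We use the following classical facts \cite[Theorems 1.7.5 and 2.7.1, and \S3.5]{Nor97}. If the jump chain of an irreducible minimal chain on a countable set is recurrent, then the minimal chain does not explode from any state, and its stationary measures are exactly the multiples of the excursion occupation measure $G$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:closed} gives (i), and the assertions about absorbing states are immediate. Let $o$ be any non-absorbing state and let $\Gamma$ be its class.

Both $q(x)$ and the number of states of size $|x|$ grow at most polynomially in $|x|$. So Tonelli's theorem and Proposition~\ref{prop:factorial} with $\theta=1/2$ give
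\[
\E J=\sum_{x\in\Gamma}q(x)G(x)<\infty,\qquad\E\sum_{0\le k<J}\frac1{q(X_k)}=\sum_{x\in\Gamma}G(x)<\infty.
\]
By the first bound the jump chain is recurrent, which rules out explosion. The second quantity is the mean return time to $o$ in continuous time, since given the jump chain the holding times have means $1/q(X_k)$. This proves (ii), and the unique stationary distribution on $\Gamma$ is $\pi=G/\sum_xG(x)$.

Given $\delta>0$, choose $\theta\in(0,1)$ with $d^2(1-\theta)\le\delta$. Write $m=m(x)$. Then $|x|\le dm\le(2+m)^d$, so $x!\le|x|!\le(2+m)^{d^2m}$. By Proposition~\ref{prop:factorial}, there is $C_\delta<\infty$ such that
\[
x!\,\pi(x)\le C_\delta\,(|x|!)^{1-\theta}\le C_\delta\,(2+m)^{\delta m}\qquad(x\in\Gamma).
\]
This is \eqref{eq:main-tail}.
\end{proof}

\section{Remarks}\label{sec:remarks}

\emph{Constants.} The proof is by contradiction and gives no value for $C_\delta$. The range of $\theta$ in Proposition~\ref{prop:factorial} cannot be extended to $\theta=1$: for $0\rightleftharpoons A$, the measure $G$ is proportional to a Poisson law, and $x!\,G(x)$ is unbounded when the mean of that law exceeds $1$.

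\emph{Variable rates.} The rates of enabled reactions enter only through \eqref{eq:compare}. All three parts of Theorem~\ref{thm:main} therefore hold when each $\kappa_r$ is a function of the state that is bounded above and away from zero. This recovers \cite[Theorem 3.1]{CC} and gives the tail bound \eqref{eq:main-tail} in that setting.

\emph{What is not claimed.} Theorem~\ref{thm:main} is due to the authors cited in Section~\ref{sec:intro}, and the contribution here is the proof. It gives neither a drift condition nor a rate of convergence to stationarity. Unlike the occupation bound of \cite{PDZL}, it has not been checked in a proof assistant.

\end{document}
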